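# Cascade of first-order transitions between dimer and plaquette phases in spin-S Heisenberg chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the frustrated Heisenberg plaquette chain with arbitrary site spin $S$. Its ground-state energy is always attained with uniform diagonal spins, which determines the exact boundary of the dimer phase. For any fixed ratio of plaquette to dimer coupling and all large $S$, frustration drives the chain through exactly $2S$ first-order transitions. On the orthogonal-dimer line we establish all but a bounded number of the $2S$ transitions predicted by Koga and Kawakami.

---

The plaquette chain of Ivanov and Richter [1] is a one-dimensional relative of the depleted square lattice of $\mathrm{CaV_4O_9}$. For spin $1/2$ they showed that a product of dimers is the ground state at strong frustration. They described its boundary by a level crossing with the plaquette state, and left open whether this is the true boundary of the infinite chain. The transition was later studied numerically and by series expansions [2,3].

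Koga and Kawakami [4] considered general $S$ on the orthogonal-dimer line, where the dimer and diagonal couplings are equal. From a sigma model for uniform diagonal spins and from small clusters with $S\le3$, they predicted $2S$ first-order transitions. Density-matrix renormalization supports this for $S=1$ and $3/2$ [5]. We know of no proof that the number of transitions even grows with $S$.

In this paper we prove the existence of such a cascade and locate its steps (Theorems 1–3). The energy per plaquette is of order $S^2$ and its zero-point part of order $S$, whereas the existence of each intermediate phase is decided by a second difference of order one. An asymptotic formula for the energy is therefore not enough, and we estimate the differences directly.

The Hamiltonian is

$$H=\sum_{i=1}^{N_p}\big[J_1\,\mathbf S_{ci}\cdot\mathbf S_{d,i+1}+J_2\,\mathbf T_i\cdot\mathbf K_i+J_3\,\mathbf S_{ai}\cdot\mathbf S_{bi}\big],\tag{1}$$

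where $\mathbf T_i=\mathbf S_{ai}+\mathbf S_{bi}$ and $\mathbf K_i=\mathbf S_{ci}+\mathbf S_{di}$. All site spins have length $S$, the couplings satisfy $J_1,J_2>0$ and $J_3\ge0$, and the ring has an even number $N_p\ge4$ of plaquettes.

The lengths $s_i\in\{0,1,\dots,2S\}$ of the diagonal spins $\mathbf T_i$ are conserved. In the sector $[s_1\dots s_{N_p}]$,

$$H=H_0+J_3\sum_i\big[\tfrac12s_i(s_i+1)-S(S+1)\big],\tag{2}$$

where $H_0$ is the nearest-neighbor chain $\dots d,T,c,d,T,c\dots$. The chain $H_0$ makes sense for any lengths $t_i\in\{0,\frac12,1,\dots\}$, and we shall need these as auxiliary systems. Let $E[t_1\dots t_{N_p}]$ be its lowest energy and put $e(t)=E[t\dots t]/N_p$, so that $e(0)=-J_1S(S+1)$. Define

$$h=(2S+1)J_2,\qquad \Delta_s=e(s)-e(s+1),\qquad D(t)=e(t)-e(0)+ht.\tag{3}$$

For $t>0$, the Lieb–Mattis theorem [6] shows that the uniform chain has a unique, real ground state $\psi$. Its expectation values $\langle\cdot\rangle$ are invariant under translation and reflection. We write $u(t)=-\langle\mathbf T\cdot\mathbf K\rangle$ and $u(0)=0$. A prime on a spin refers to the next plaquette.

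## (i) *Unfrustrated plaquette chain*, $J_3=0$

The first statement is a chessboard estimate. The method is that of Refs. [7,8], applied to ground-state energies of Heisenberg rings in Ref. [9].

**Lemma 1.** *For arbitrary lengths,*

$$E[t_1\dots t_{N_p}]\ge\sum_i e(t_i).\tag{4}$$

*Proof.* Cut the ring through two opposite $J_1$ bonds and rotate one half by $\pi$ about the $y$ axis. Each cut bond becomes $-J_1\sum_\alpha C_\alpha\otimes C_\alpha$, with the real matrices $C_\alpha=S^x,iS^y,S^z$. Every term in the Trotter expansion of $\mathrm{Tr}\,e^{-\beta H_0}$ is then a product of two real traces, one for each half. The Schwarz inequality and the limit $\beta\to\infty$ give

$$2E[X,Y]\ge E[X,\bar X]+E[\bar Y,Y],$$

where $X,Y$ are the two halves of the sequence and a bar reverses the order.

The function $F=E-\sum_ie(t_i)$ obeys the same inequality and vanishes on constant sequences. Minimize $F$ over all sequences formed from the given lengths. Both reflections of a minimizer are minimizers. A suitable reflection doubles the longest run of equal entries or makes the sequence constant. Hence some minimizer is constant, and $\min F=0$. ∎

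By Eq. (4), a trial state in which only one or two diagonal spins are changed gives a bound on the bulk differences of $e$. We use this twice.

**Lemma 2.** *For all $S$, $s$ and $t$,*

$$\Delta_s\le h,\qquad 0\le D(t)\le\sqrt{2J_1ht}+J_2t,\qquad ht-D(t)\le J_2u(t)\le ht.\tag{5}$$

*If $t>0$ and $y\equiv\sqrt{2J_1/(ht)}+2/(2S+1)<1$, then*

$$2\big[e(t)-e(t+\tfrac12)\big]\ge h(1-y)-\frac{J_1/2+ht/(2S+1)^2}{(1-y)^2}.\tag{6}$$

*In particular, for integer $s\ge0$,*

$$\Delta_s\ge h\Big(1-\frac{0.9}{s+2}\Big)\quad\text{if}\quad s+2\le\min\Big\{\frac h{10J_1},\frac{2S+1}{100}\Big\}.\tag{7}$$

*Proof.* Attach a spin $\boldsymbol\tau_i=\boldsymbol\sigma_i/2$ to every plaquette through $J_2\mathbf K_i\cdot\boldsymbol\tau_i\ge-h/2$. The enlarged system contains the chain with lengths $t+\frac12$ as an invariant subspace. Thus $e(t+\frac12)\ge e(t)-h/2$, which gives $\Delta_s\le h$ and $D\ge0$. The bounds on $u$ follow from $e(t)\ge e(0)-J_2u$ and from $-\mathbf T\cdot\mathbf K\le t(K+1)$, where $K\le2S$ is the length of $\mathbf K$.

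On each dimer bond put $\mathbf L=\mathbf S_c+\mathbf S_d'$ and $\mathbf n_S=(\mathbf S_c-\mathbf S_d')/(2S+1)$. Then

$$H_0-N_pe(0)=\tfrac12\sum_{\rm dimers}\big[J_1\mathbf L^2+J_2\mathbf L\cdot(\mathbf T+\mathbf T')+h\,\mathbf n_S\cdot(\mathbf T-\mathbf T')\big].\tag{8}$$

The operator $\mathbf n_S$ changes $L$ by $\pm1$. Its standard matrix elements are

$$\langle L-1,M'|\mathbf n_S|L,M\rangle=\sqrt{1-\frac{L^2}{(2S+1)^2}}\;\langle L-1,M'|\mathbf n|L,M\rangle,\tag{9}$$

where $\mathbf n$ is the unit vector of a rigid rotor.

For an integer $0\le m\le2S$, take the top eigenvector of $n^z_{m/2}$. It has eigenvalue $m/(m+1)$, mean value $m$ of $\mathbf L^2$, and positive amplitudes in the basis $|L,0\rangle$. Use the same amplitudes for spin $S$. By Eq. (9), the mean value of $n_S^z$ is at least $m/(m+1)$. Alternating this state with its spin reverse, and placing the diagonal spins in a Néel state, gives

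$$D(t)\le J_1m/2+ht/(m+1).$$

For $t>0$, the choice $m+1=\min\{\lceil\sqrt{2ht/J_1}\,\rceil,2S+1\}$ completes Eq. (5).

For Eq. (6), attach $\boldsymbol\tau$ to one plaquette only and put $H'=H_0+J_2\mathbf K\cdot\boldsymbol\tau$. After the Marshall sign change, $H'$ has nonpositive off-diagonal elements, and so has a nonnegative ground state. The projector $(t+1+\boldsymbol\sigma\cdot\mathbf T)/(2t+1)$ commutes with $H'$ and has nonnegative elements and a positive diagonal. It cannot annihilate that ground state. The lowest energy of $H'$ is therefore $E[t+\frac12,t\dots t]$.

Let $R^2=\langle\mathbf K^2\rangle$, and average over the two trial states $(1-\boldsymbol\sigma\cdot\mathbf K/R)\,\psi\otimes|\pm\rangle$. Since $(\boldsymbol\sigma\cdot\mathbf K)^2=\mathbf K^2-\boldsymbol\sigma\cdot\mathbf K$, their mean squared norm is 2. The mean unnormalized value of $H'-N_pe(t)$ is $-J_2R-J_2/2+Q/R^2$, where

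$$Q=\tfrac12\sum_\alpha\langle[K^\alpha,[H_0,K^\alpha]]\rangle=-2J_1\langle\mathbf S_c\cdot\mathbf S_d'\rangle+J_2u\le2J_1S(S+1)+ht.$$

Lemma 1 now gives $2[e(t)-e(t+\frac12)]\ge J_2R-Q/R^2$. Moreover $u\le t(R+1)$, so Eq. (5) implies $R\ge(2S+1)(1-y)$. This proves Eq. (6).

To obtain Eq. (7) for $s\ge1$, use Eq. (6) at $t=s$ and $t=s+\frac12$. The hypotheses give $(s+2)y\le\sqrt{3/5}+0.02<0.8$, and hence $(1-y)^2>0.53$. The last term of Eq. (6) is then smaller than $0.1\,h/(s+2)$. For $s=0$, use $\Delta_0=h-D(1)$ and $D(1)<0.33\,h$. ∎

These bounds are too weak when $t$ is comparable with $S$. There we insert or remove a singlet between neighboring diagonal spins, using the Schwinger-boson operator familiar from valence-bond states [10]. Let $\mathbf m$ denote a spin operator divided by its length, and put $\lambda=J_2S$.

**Lemma 3.** *Let $t>0$, $C=-\langle\mathbf m_T\cdot\mathbf m_T'\rangle$ and $w=-\langle(\mathbf m_c+\mathbf m_d)\cdot(\mathbf m_T-\mathbf m_T')\rangle$. Then*

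$$2\big[e(t)-e(t+\tfrac12)\big]\ge\frac{\lambda(1+1/t)\,w}{(1+1/t)^2+C},\qquad 2\big[e(t-\tfrac12)-e(t)\big]\le\frac{\lambda w}{1+C}.\tag{10}$$

*Proof.* The Marshall sign rule gives $C>0$. Represent $\mathbf T,\mathbf T'$ by bosons $\alpha,\beta$. The operator $A^\dagger=\alpha_\uparrow^\dagger\beta_\downarrow^\dagger-\alpha_\downarrow^\dagger\beta_\uparrow^\dagger$ raises both lengths by $\frac12$ and commutes with $\mathbf T+\mathbf T'$. Therefore

$$[H_0,A^\dagger]=J_2(\mathbf K-\mathbf K')\cdot[\mathbf T,A^\dagger],$$

and likewise for $A$. On states with both lengths equal to $t$, the relation $\alpha_\nu^\dagger\alpha_{\nu'}=(t+\boldsymbol\sigma\cdot\mathbf T)_{\nu'\nu}$ and its analogue for $\beta$ give

$$AA^\dagger=2[(t+1)^2-\mathbf T\cdot\mathbf T'],\qquad A[\mathbf T,A^\dagger]=(t+1)(\mathbf T-\mathbf T')+i\,\mathbf T\times\mathbf T',$$

$$A^\dagger A=2[t^2-\mathbf T\cdot\mathbf T'],\qquad A^\dagger[\mathbf T,A]=-t(\mathbf T-\mathbf T')+i\,\mathbf T\times\mathbf T'.$$

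The operator $(\mathbf K-\mathbf K')\cdot(\mathbf T\times\mathbf T')$ is Hermitian and purely imaginary, so its mean value in $\psi$ vanishes. By reflection symmetry, $\langle(\mathbf K-\mathbf K')\cdot(\mathbf T-\mathbf T')\rangle=-2Stw$. Using $A^\dagger\psi$ and $A\psi$ as trial states in Eq. (4) gives Eq. (10). ∎

The two bounds in Eq. (10) nearly coincide at large $t$, and they contain only short-range correlations. We now show that these correlations tend to their spin-wave values [11]. Put

$$\varepsilon=t/S,\qquad \mu=J_1t/\lambda.$$

Let $z_1(k),z_2(k),z_3(k)$ be the roots of

$$z\,[z-\varepsilon^2-2\mu]\,[z-(2-\varepsilon)^2-2\mu]=4\mu^2\sin^2(k/2),\tag{11}$$

and define

$$\Phi(\varepsilon,\mu)=\frac12\int_0^{2\pi}\frac{dk}{2\pi}\sum_{n=1}^3\sqrt{z_n(k)}-1,\qquad \kappa(\varepsilon,\mu)=\frac d{d\rho}\Phi(\rho\varepsilon,\rho\mu)\Big|_{\rho=1}.\tag{12}$$

**Lemma 4.** *Let $t\to\infty$ and $N_p\to\infty$ at any relative rate, with $(\varepsilon,\mu)$ in a compact subset of $[0,\infty)\times(0,\infty)$. The function $\kappa$ exists and is continuous, and uniformly*

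$$2\big[e(t)-e(t+\tfrac12)\big]=h-\frac\lambda t\big[\kappa(\varepsilon,\mu)+o(1)\big],\qquad u(t)=2S\big[t-\delta(\varepsilon,\mu)+o(1)\big],\tag{13}$$

*where $\delta$ is another continuous function.*

The inclusion of $\varepsilon=0$, that is, of $1\ll t\ll S$, is essential for Theorem 3.

*Proof.* By compactness it suffices to treat sequences along which $\varepsilon$ and $\mu$ converge.

*(a) Bond variables.* Number the sites of $H_0$ by $x$, with lengths $l_x$. For the bond $(x,x+1)$ put $\boldsymbol\xi_x=\sqrt t\,(\mathbf m_x+\mathbf m_{x+1})$ if it is a $J_2$ bond, and $\boldsymbol\xi_x=\sqrt{\mu/t}\,\mathbf L$ if it is a $J_1$ bond. Completing squares gives

$$D(t)/\lambda=\tfrac12\sum_{\text{3 bonds of a cell}}\langle\boldsymbol\xi_x^2\rangle-1.\tag{14}$$

By Eq. (5), the real positive semidefinite matrix $\langle\boldsymbol\xi_x\cdot\boldsymbol\xi_y\rangle$ has bounded entries. Pass to a subsequence on which they converge to a periodic matrix $G_{xy}$, with $x,y\in\mathbb Z$.

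We have $\mathbf m_x+\mathbf m_{x+1}=t^{-1/2}c_x\boldsymbol\xi_x$, with $c_x=1$ on $J_2$ bonds and $c_x=\varepsilon/\sqrt\mu$ on $J_1$ bonds. Hence, for fixed $x<y$,

$$(-1)^{x-y}\langle\mathbf m_x\cdot\mathbf m_y\rangle=1-\frac{d_{xy}}t,\qquad d_{xy}=\frac12\Big\langle\Big(\sum_{z=x}^{y-1}(-1)^zc_z\boldsymbol\xi_z\Big)^2\Big\rangle-\frac t{2l_x}-\frac t{2l_y}.\tag{15}$$

In particular $d_{xy}$ is bounded.

*(b) A lower bound on $G$.* For real, finitely supported $v$, write $\boldsymbol\Lambda=\sum v_x\boldsymbol\xi_x=\sum\gamma_x\mathbf S_x$. Then $\boldsymbol\Lambda\times\boldsymbol\Lambda=i\tilde{\boldsymbol\Lambda}$, where

$$\tilde{\boldsymbol\Lambda}=\sum_x\gamma_x^2\mathbf S_x=\sum_xq_x(v)\,\mathbf m_x+\sqrt{\mu/t}\sum_{J_1\text{ bonds}}v_x^2\,\boldsymbol\xi_x.$$

At a diagonal site, $q_x=(v_{x-1}+v_x)^2$. At a site $c$ or $d$, $q_x=\varepsilon p^2+2\sqrt\mu\,pp'$, where $p$ and $p'$ are the values of $v$ on its $J_2$ and $J_1$ bonds. Define a symmetric matrix $\Omega$ by

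$$v^{\mathsf T}\Omega v=\sum_x(-1)^xq_x(v).$$

Choose a fixed diagonal spin $\mathbf T$ outside the support of $\boldsymbol\Lambda$. Since $t+1\pm\boldsymbol\sigma\cdot\mathbf T\ge0$,

$$0\le\tfrac12\mathrm{tr}_\sigma\big[(\boldsymbol\sigma\cdot\boldsymbol\Lambda)(t+1\pm\boldsymbol\sigma\cdot\mathbf T)(\boldsymbol\sigma\cdot\boldsymbol\Lambda)\big]=(t+1)\boldsymbol\Lambda^2\pm\mathbf T\cdot\tilde{\boldsymbol\Lambda}.$$

Take the expectation, divide by $t$, and use Eq. (15). In the limit,

$$G\ge\Omega\quad\text{and}\quad G\ge-\Omega.\tag{16}$$

The matrix $\Omega$ is tridiagonal with period six. Its diagonal is $(1-\varepsilon,1-\varepsilon,0,\varepsilon-1,\varepsilon-1,0)$, and its off-diagonal is $(1,-\sqrt\mu,\sqrt\mu,-1,\sqrt\mu,-\sqrt\mu)$. Let $\Omega(k)$ be its Bloch matrix.

Reflection symmetry splits $\Omega(0)$ into two $3\times3$ blocks, with eigenvalues $0,\pm\sqrt{\varepsilon^2+2\mu}$ and $0,\pm\sqrt{(2-\varepsilon)^2+2\mu}$. The only $k$-dependent term of $\det[\omega-\Omega(k)]$ is $2\mu^2\cos k$. The eigenvalues of $\Omega(k)$ are therefore $\pm\sqrt{z_n(k)}$.

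*(c) An upper bound on the energy.* We claim that

$$\limsup D(t)/\lambda\le\Phi(\varepsilon,\mu).\tag{17}$$

Suppose first that the limiting $\varepsilon$ is positive. Introduce Holstein–Primakoff bosons $a_x$ about the Néel state, and put $b_x=a_x$ for even $x$ and $b_x=a_x^\dagger$ for odd $x$. On states with bounded boson number, $\xi_x^z\to0$ and $\xi_x^+\to\sqrt2\,\zeta_x$. Here $\zeta=b_T+\sqrt\varepsilon\,b_{c}$ or $b_T+\sqrt\varepsilon\,b_{d}$ on a $J_2$ bond, and $\zeta=\sqrt{\mu/\varepsilon}\,(b_c+b_d')$ on a $J_1$ bond. Consequently

$$\boldsymbol\xi_x^2\to\{\zeta_x,\zeta_x^\dagger\},\qquad[\zeta_x,\zeta_y]=0,\qquad[\zeta_x,\zeta_y^\dagger]=\Omega_{xy}.$$

Divide the ring into blocks of $\ell$ sites, with $\ell$ a multiple of six, and leave fewer than $\ell$ remaining sites in the vacuum. On each bond joining two blocks use

$$\{X+Y,X^\dagger+Y^\dagger\}\le2\{X,X^\dagger\}+2\{Y,Y^\dagger\}.$$

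Each block then carries a sum of $\ell+1$ anticommutators, built from operators that span all its $b_x$. Their commutator matrix $\Omega_B$ differs from a section of $\Omega$ only by bounded entries at the two ends. An orthogonal diagonalization of $\Omega_B$ supplies a Bogoliubov transformation, and shows that the lowest value of the block sum is $\mathrm{tr}|\Omega_B|$. This value is approached by states of bounded boson number.

Use a product of such states as a trial state. As $\ell\to\infty$,

$$\frac{\mathrm{tr}|\Omega_B|}\ell\to\frac16\int\frac{dk}{2\pi}\,\mathrm{tr}|\Omega(k)|.$$

Together with Eq. (14), this proves Eq. (17) for $\varepsilon>0$.

Now suppose $\varepsilon\to0$. Fix $0<\eta<1$, and consider the chain with site spin $\hat S=\lceil t/\eta\rceil<S$ and the same $J_1,h,t$. Its parameters tend to $(\eta,\mu)$. Embed its ground state in the spin-$S$ chain by identifying the dimer states $|L,M\rangle$. In this state, part (a) gives

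$$\langle\mathbf L^2\rangle=O(t),\qquad\langle\mathbf L\cdot\mathbf T\rangle=t\langle\mathbf L\cdot(\mathbf m_T+\mathbf m_c)\rangle-\frac{t\langle\mathbf L^2\rangle}{2\hat S}=O(t),$$

with constants independent of $\eta$.

The two values of $J_2$ differ by $O(\eta h/t)$, so the second term of Eq. (8) changes by $O(\eta h)$ per dimer. By Eq. (9), the elements of $\mathbf n_S-\mathbf n_{\hat S}$ between $L$ and $L-1$ are those of $\mathbf n$ times a number in $[0,L^2/(2\hat S+1)^2]$. The Schwarz inequality bounds the change of the third term by $O(ht\langle\mathbf L^2+1\rangle/\hat S^2)=O(\eta^2h)$. Since $h/\lambda\to2$, we get $\limsup D/\lambda\le\Phi(\eta,\mu)+O(\eta)$. Letting $\eta\to0$ proves Eq. (17).

*(d) Identification of $G$.* By Bochner's theorem and Eq. (16), $G$ has a $6\times6$ spectral measure $dG(k)$ for which both measures $dG\mp\Omega(k)\,dk/2\pi$ are positive. Let $\Pi_\pm(k)$ project on the nonnegative and negative eigenspaces of $\Omega(k)$. Then

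$$\int\mathrm{tr}\,dG-\int\mathrm{tr}|\Omega(k)|\frac{dk}{2\pi}=\sum_\pm\int\mathrm{tr}\Big[\Pi_\pm\Big(dG\mp\Omega\frac{dk}{2\pi}\Big)\Pi_\pm\Big].$$

The left side is nonpositive by Eqs. (14) and (17), while both terms on the right are nonnegative. Both therefore vanish, and positivity gives $(dG\mp\Omega\,dk/2\pi)\Pi_\pm=0$. Adding the two relations yields $G=|\Omega|$.

The limit is thus independent of the subsequence. It follows that $D/\lambda\to\Phi$, and that every $d_{xy}$ tends to a continuous function of $(\varepsilon,\mu)$. The formula for $u$ is Eq. (15) on a $J_2$ bond.

*(e) The energy difference.* By Eq. (15), $t(1-C)$ and $t(4-w)$ converge to continuous functions. The two right-hand sides in Eq. (10) then differ by $O(\lambda/t^2)$. Since $h=2\lambda+\lambda\varepsilon/t$, both equal $h-(\lambda/t)[\tilde\kappa+o(1)]$ for a continuous function $\tilde\kappa$. The first inequality at $t$ and the second at $t+\frac12$ give Eq. (13) with $\tilde\kappa$ in place of $\kappa$.

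Finally, sum this result from $t$ to $\rho t$ at fixed $S,J_1,J_2$. Comparison with $D/\lambda\to\Phi$ gives

$$\Phi(\rho\varepsilon,\rho\mu)-\Phi(\varepsilon,\mu)=\int_1^\rho\tilde\kappa(r\varepsilon,r\mu)\,\frac{dr}r.$$

Hence the derivative in Eq. (12) exists and equals $\tilde\kappa$. ∎

## (ii) *Frustrated plaquette chain*, $J_3>0$

The lowest energy per plaquette in the uniform sector $[s\dots s]$ is

$$f(s)=e(s)+J_3\big[\tfrac12s(s+1)-S(S+1)\big],\qquad f(s)-f(s+1)=\Delta_s-(s+1)J_3.\tag{18}$$

By Eqs. (2) and (4), every state in the sector $[s_1\dots s_{N_p}]$ has energy at least $\sum_if(s_i)$. This proves the following statement.

**Theorem 1.** *For every $S$ and all couplings, the ground-state energy per plaquette is $\min_{0\le s\le2S}f(s)$. If the minimizer is unique, the ground state is unique and lies in that uniform sector. The dimer product state is a ground state if and only if*

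$$J_3\ge J_{3c}=\max_{1\le s\le2S}\frac{2[e(0)-e(s)]}{s(s+1)}.\tag{19}$$

For $S=1/2$, Eq. (19) reduces to Eq. (9) of Ref. [1]. That expression is therefore exact on every even ring and in the thermodynamic limit. For general $S$, Eq. (5) gives $h-\sqrt{2J_1h}-J_2\le J_{3c}\le h$. The upper estimate is of the kind known for orthogonal dimers [12].

We next determine which uniform sectors occur. All inequalities below hold with margins independent of $N_p$, so the conclusions also hold for $N_p=\infty$.

**Theorem 2.** *Let $J_2/J_1$ lie in a compact subset of $(0,\infty)$. There are $S_0$ and $N_0$ such that, for $S\ge S_0$ and $N_p\ge N_0$, the numbers $J_3^{(s)}=\Delta_s/(s+1)$ satisfy*

$$J_3^{(0)}>J_3^{(1)}>\dots>J_3^{(2S-1)}>0.$$

*As $J_3$ decreases, the ground state passes through every sector $s=0,1,\dots,2S$. There are exactly $2S$ transitions. Each is of first order, with $\langle\mathbf S_a\cdot\mathbf S_b\rangle$ jumping by $s+1$ at $J_3^{(s)}$. As $S,N_p\to\infty$ with $s/S$ bounded away from zero,*

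$$(s+1)J_3^{(s)}=J_2\Big[2S+1-\frac Ss\,\kappa\Big(\frac sS,\frac{sJ_1}{SJ_2}\Big)+o(1)\Big].\tag{20}$$

*Proof.* We must show that $B_s=(s+2)\Delta_s-(s+1)\Delta_{s+1}$ is positive for $s\le2S-2$. Choose $\eta>0$ so small that Eq. (7) applies to all $s\le\eta S$ when $S$ is large. For these $s$, Eqs. (5) and (7) give $B_s\ge h/10$.

For $\eta S\le s\le2S-1$, Lemma 4 at $t=s$ and $t=s+\frac12$ gives Eq. (20). In particular $\Delta_s=h[1+o(1)]>0$. Uniform continuity of $\kappa/\varepsilon$ gives $\Delta_{s+1}-\Delta_s=o(J_2)$, and so

$$B_s=\Delta_s-(s+1)(\Delta_{s+1}-\Delta_s)=h[1+o(1)]>0.$$

The sequence of sectors now follows from Eq. (18) and Theorem 1. Within each sector the state does not depend on $J_3$, so there are no further transitions. ∎

Koga and Kawakami vary $J_2$ at fixed $J_1=J_3$. The next theorem covers this line and every other fixed ratio $J_1/J_3$.

**Theorem 3.** *Fix $r=J_1/J_3>0$. There are $s_0$ and $N_0$, depending only on $r$, with the following property. For every $S$ and $N_p\ge N_0$, as $J_2$ increases, each sector $s_0\le s\le2S$ contains the ground state on exactly one interval, and these intervals occur in increasing order of $s$. The passage from $s$ to $s+1$ is a first-order transition located at*

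$$(2S+1)\frac{J_2}{J_3}=s+1+\frac12\,\kappa\Big(\frac sS,2r\Big)+o(1),\tag{21}$$

*where the error tends to zero as $s,N_p\to\infty$, uniformly in $S$. There are thus at least $2S-s_0$ first-order transitions. If $r\le1/10$ and $S$ is large enough, one may take $s_0=0$.*

*Proof.* Set $J_3=1$ and $g_s(h)=\Delta_s-(s+1)$, for $s\le2S-1$. By enlarging $s_0$ we may assume $2S+1\ge12$. Equation (5) shows that $g_s<0$ for $h<s+1$.

Now write $h=s+x$. If $s\ge1$ and $x\ge18r$, then $y\le1/2$ in Eq. (6), and

$$\Delta_s\ge h\Big(1-\frac6{2S+1}\Big)-\sqrt{\frac{2rh}s}-2r.$$

It follows that

$$g_s\ge x/2-7-\sqrt{2r(1+x)}-2r.$$

The last bound also holds for $s=0$, by Eq. (5) and $\Delta_0=h-D(1)$. Hence there is a constant $X=X(r)$ such that $g_s>0$ whenever $h\ge s+X$.

In the remaining window $s+1\le h\le s+X$, as $s\to\infty$ and for $s\le t\le s+1$, we have $\lambda/t\to\frac12$, $\mu\to2r$ and $\varepsilon\le2$. Lemma 4 and the Hellmann–Feynman theorem give

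$$g_s=h-s-1-\tfrac12\kappa(s/S,2r)+o(1),\qquad\frac{dg_s}{dh}=\frac{u(s+1)-u(s)}{2S+1}=1+o(1).$$

Thus, for all $s$ above some $s_1(r)$, the function $g_s$ has exactly one zero $h_s$, and this zero satisfies Eq. (21). Uniform continuity of $\kappa$ gives $h_{s+1}-h_s=1+o(1)$. Increasing $s_1$ if necessary, we have $h_{s+1}-h_s\ge\frac12$ and $dg_s/dh\ge\frac12$ in the window for all $s\ge s_1$.

Take $s_0\ge s_1+X+1$ and put $h_{2S}=\infty$. Let $s\ge s_0$ and $h_{s-1}<h<h_s$. Then $g_{s'}<0$ for $s'\ge s$, and $g_{s'}>0$ for $s_1\le s'<s$. For $s'<s_1$ we also have $g_{s'}>0$, because $h>s\ge s'+X$. So $s$ is the unique minimizer of $f$.

Conversely, $s$ can minimize $f$ only if $g_{s-1}\ge0\ge g_s$, which forces $h_{s-1}\le h\le h_s$. The lower bound on $dg_s/dh$ produces a kink in the ground-state energy at each $h_s$.

Finally, let $r\le1/10$, $s\le s_1$ and $2S+1\ge100(s_1+2)$. For $h\ge s+2$, Eq. (7) gives $g_s\ge0.1$. For $s+1\le h\le s+2$, Eq. (5) gives

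$$\frac{dg_s}{dh}\ge1-\frac{D(s+1)}h\ge1-\sqrt{1/5}-\frac1{100}>\frac12.$$

Hence $g_s$ has a single zero, with $s+1\le h_s<s+2\le h_{s+1}$. All the zeros are now ordered, and every sector occurs. ∎

The cascade is not complete for all parameters, and $S_0$ in Theorem 2 must depend on $J_2/J_1$. *For fixed $S$ and sufficiently small $J_2/J_1$, no uniform sector with $s\ge1$ and $4(s+1)<2S+1$ contains a ground state, whatever the value of $J_3$.*

To see this, put $c=J_2^2S(S+1)/(3J_1)$. To second order in $J_2$, each dimer term of Eq. (8) acts as $-c(\mathbf T-\mathbf T')^2$. Split that sum into pairs of adjacent dimers and use

$$(\mathbf T-\mathbf T')^2+(\mathbf T'-\mathbf T'')^2\le8s^2+6s.$$

This gives an upper bound on $e(0)-e(s)$. A Néel state of the diagonal spins, with each dimer in its resulting field, gives a lower bound. Only finite clusters are involved, so uniformly in $N_p$,

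$$c\Big(4-\frac4{s+1}\Big)-O(J_2^3)\le\frac{e(0)-e(s)}{s(s+1)}\le c\Big(4-\frac1{s+1}\Big)+O(J_2^3).$$

For the stated values of $s$, the middle quantity is smaller than it is at $2S$. By Eq. (18), $f(s)\le f(0)$ then implies $f(2S)<f(s)$, which proves the statement.

## (iii) *Conclusions*

For every $S$, the competition between the phases of the plaquette chain reduces to a comparison of $2S+1$ uniform sectors, and Eq. (19) is the exact dimer boundary. At fixed $J_2/J_1$ and large $S$, all these sectors occur. The single dimer–plaquette transition of the spin-$1/2$ chain becomes a sequence of exactly $2S$ first-order transitions, whose positions are given by Eq. (20) when $s$ is of order $S$.

On the line $J_1=J_3$, Theorem 3 proves the prediction of Ref. [4] for all sectors above an absolute constant $s_0$. We have not shown that the sectors $0<s<s_0$ occur on that line, so the exact count $2S$ remains unproved there. The constants $s_0$ and $S_0$ come from a compactness argument and are not explicit. We make no claim about the spin gaps of the intermediate phases.

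## References

[1] N. B. Ivanov and J. Richter, Phys. Lett. A **232**, 308 (1997); cond-mat/9705162.

[2] J. Richter, N. B. Ivanov and J. Schulenburg, J. Phys.: Condens. Matter **10**, 3635 (1998).

[3] A. Koga, K. Okunishi and N. Kawakami, Phys. Rev. B **62**, 5558 (2000).

[4] A. Koga and N. Kawakami, Phys. Rev. B **65**, 214415 (2002); cond-mat/0201518.

[5] K. Ren, M. Wu, S.-S. Gong, D.-X. Yao and H.-Q. Wu, arXiv:2307.06371.

[6] E. H. Lieb and D. C. Mattis, J. Math. Phys. **3**, 749 (1962).

[7] F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978).

[8] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[9] E. H. Lieb and B. Nachtergaele, Phys. Rev. B **51**, 4777 (1995).

[10] D. P. Arovas, A. Auerbach and F. D. M. Haldane, Phys. Rev. Lett. **60**, 531 (1988).

[11] T. Holstein and H. Primakoff, Phys. Rev. **58**, 1098 (1940); P. W. Anderson, Phys. Rev. **86**, 694 (1952).

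[12] B. S. Shastry and B. Sutherland, Physica B **108**, 1069 (1981); I. Kanter, Phys. Rev. B **39**, 7270 (1989).
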